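# Sharp bounds on the accretion of a Vlasov gas by a moving Kerr black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary accretion of a collisionless gas by a subextremal Kerr black hole, allowing the distribution function at infinity to depend arbitrarily on the energy and the direction of the particles. This includes a black hole moving through the gas with any speed and any orientation of its spin. We show that the angular momenta of the absorbed particles fill an intersection of explicit circular disks. From this representation we prove, without expanding in the spin, that the particle and energy accretion rates are strictly decreasing functions of the spin, and that they always exceed the fraction $(12+8\sqrt2)/27\approx0.8635$ of their Schwarzschild values. This constant is optimal. We also prove that the accreted angular momentum always opposes the rotation, with a bound that is saturated in the slow-rotation limit. For an isotropic gas, the spin parameter decays faster than $M^{-2.64}$ during a quasistationary growth of the mass $M$.

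## I. Introduction

The capture of collisionless matter by a rotating black hole has been studied for half a century. Young computed capture cross sections in the Kerr spacetime and found that the preferential capture of retrograde stars spins the black hole down [1,2]. Will later gave an approximate analytic formula for the critical angular momentum of nonrelativistic particles [3]. Within relativistic kinetic theory, stationary accretion flows were constructed for a Schwarzschild black hole at rest [4] and in motion [5], and for a gas confined to the equatorial plane of the Kerr spacetime [6].

The work closest to ours is that of Mach, Momennia, and Sarbach [7,8], who treated a Kerr black hole in a gas that is isotropic at infinity. Their accretion rates are triple integrals of a critical function known in parametric form. Using an expansion to cubic order in the spin, and numerical integration for two families of distributions, they found that rotation slightly reduces the particle and energy accretion rates and that the gas slows the rotation. They left open the case of a moving black hole with a misaligned spin. Moving Kerr black holes have been studied through the scattering and capture of individual particles by Dyson et al. [9] and by Karydas, Vicente, and Bertone [10]. The latter report a spin-down and a suppression of the mass accretion by 7–10% at maximal spin, based on numerical integration for a dark matter spike. To our knowledge, none of these effects has been proved for all spins and energies, even in the isotropic case.

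In this paper we prove them for every subextremal spin and for asymptotic distributions with any dependence on energy and direction. We also determine the largest possible suppression: rotation lowers the particle and energy accretion rates by less than 13.66%, and the limiting value is approached by an ultrarelativistic beam falling along the axis of a nearly extremal black hole.

The main tool is a new form of the capture condition. Critical orbits are usually labeled by their radius [7,11], and for photons the radius of closest approach labels a family of conics in the image plane [12]. We use a different parameter, which leads to circles and makes the capture condition convex jointly in the angular momentum of the particle and the spin of the black hole. Our results also apply to the area of the Kerr shadow, which is known from explicit calculations to be smaller than the Schwarzschild one (see, e.g., [13]).

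Section II fixes the notation and the model. Section III describes the capture domain, and Sec. IV gives the accretion rates. Their dependence on the spin is established in Sec. V, and Sec. VI contains our conclusions. The capture condition and the optimal lower bound are proved in Appendices A and B. We use geometrized units and the signature $(-,+,+,+)$.

## II. Preliminaries

### A. Absorbed trajectories

In the horizon-penetrating coordinates of [7] the Kerr metric reads

$$
g=-dt^2+dr^2-2a\sin^2\vartheta\,dr\,d\varphi+(r^2+a^2)\sin^2\vartheta\,d\varphi^2+\rho^2d\vartheta^2+\frac{2Mr}{\rho^2}(dt+dr-a\sin^2\vartheta\,d\varphi)^2, \tag{1}
$$

with $\rho^2=r^2+a^2\cos^2\vartheta$ and $0\le a<M$. We write $\alpha=a/M$, $\Delta=r^2-2Mr+a^2$, and $r_+=M+\sqrt{M^2-a^2}$. For a particle with mass $m$, energy $E=-p_t>m$, and azimuthal angular momentum $L_z=p_\varphi$, we set

$$
k=\sqrt{E^2-m^2},\qquad \xi=\frac{L_z}{\sin\vartheta},\qquad \eta=p_\vartheta,\qquad b=a\sin\vartheta,\qquad y=a\cos\vartheta. \tag{2}
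$$

The Carter constant [14] and the radial potential are

$$
L^2=\eta^2+(\xi-bE)^2+m^2y^2,\qquad R=P^2-\Delta(L^2+m^2r^2),\qquad P=E(r^2+a^2)-aL_z. \tag{3}
$$

Along an incoming trajectory one has [7]

$$
\rho^2p^r=-\sqrt R,\qquad \rho^2p^\vartheta=\eta,\qquad \rho^2\sin\vartheta\,p^\varphi=\xi-bE+b\,\frac{L^2+m^2r^2}{P+\sqrt R}. \tag{4}
$$

A particle arriving from infinity is absorbed if and only if $R(r)>0$ for all $r>r_+$. In that case

$$
P(r)>0\quad\text{for all } r\ge r_+. \tag{5}
$$

Indeed, $P$ is positive for large $r$. A zero of $P$ at $r>r_+$ would give $R\le0$ there, and a zero at $r_+$ would give $R(r_+)=0$ and $R'(r_+)<0$.

For fixed $E$ and $\vartheta$, the points $(\xi,\eta)$ belonging to absorbed trajectories form the *capture domain* $\mathcal C\subset\mathbb R^2$. It does not depend on $r$ or $\varphi$. We denote its area by $\mathcal A(a,\vartheta,E)$. The capture cross section for particles incident from the direction $\vartheta$ is $\mathcal A/k^2$.

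### B. Asymptotic conditions

Since $R\sim k^2r^4$ for large $r$, Eq. (4) shows that an incoming particle moves on the unit sphere at a rate $\mathcal O(r^{-2})$ per unit radius. Its angular position $\mathbf n\in S^2$ therefore has a limit $\mathbf n_\infty$ in the infinite past, and

$$
|\mathbf n-\mathbf n_\infty|=\mathcal O(1/r), \tag{6}
$$

with a constant depending only on the constants of motion. We define the one-particle distribution function by

$$
f=F_\infty(E,\mathbf n_\infty) \tag{7}
$$

on trajectories originating at infinity, and by $f=0$ elsewhere. This function is constant along geodesics and independent of $t$, so it is a stationary solution of the Vlasov equation. The self-gravity of the gas is neglected.

We assume that $F_\infty\ge0$ is continuous and not identically zero, and that $\int_m^\infty E^3\max_{\mathbf n}F_\infty\,dE<\infty$. Monoenergetic gases and beams arise as limits. The model of [7] is the case in which $F_\infty$ is independent of $\mathbf n$.

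## III. The capture domain

### A. New parametrization

For a parameter $u>k$ we define

$$
w=E+u,\qquad D(u)=u^2-k^2=w^2-2Ew+m^2,\qquad G(u)=\frac{M^2w^4}{D(u)}, \tag{8}
$$

and

$$
\Psi(u)=G(u)-y^2D(u)-(\xi+bu)^2-\eta^2. \tag{9}
$$

Note that $D$ and $G$ do not involve the spin. The following properties are proved in Appendix A.

**(i)** One has $G>M^2u^2$, $G''>2M^2$, and $G'''<0$. The unique minimum of $G$ is located at

$$
u_0=\tfrac12\left(E+\sqrt{9E^2-8m^2}\right)>E. \tag{10}
$$

**(ii)** The function $\Psi$ has a unique minimum $\Psi_*(\xi,\eta)$. Its location $u_*$ is the smooth function of $\xi$ determined by

$$
G'(u_*)-2a^2u_*=2b\,\xi. \tag{11}
$$

**(iii)** A particle is absorbed if and only if $\Psi_*>0$. Equivalently,

$$
\boxed{\;\mathcal C=\bigcap_{u>k}\left\{(\xi,\eta):\ (\xi+au\sin\vartheta)^2+\eta^2+a^2\cos^2\vartheta\,(u^2-k^2)<\frac{M^2(E+u)^4}{u^2-k^2}\right\}.\;} \tag{12}
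$$

Thus $\mathcal C$ is an intersection of disks. It is bounded and convex, and by (i) it contains the origin. For $a=0$ it is a single disk, with area

$$
\mathcal A_0(E)=\pi G(u_0). \tag{13}
$$

This gives the familiar values $16\pi M^2m^2$ for $E\to m$ and $27\pi M^2E^2$ for $E\gg m$.

### B. Explicit expressions for the area and the centroid

Let $\bar\xi$ and $\bar u$ be the mean values of $\xi$ and $u_*$ over $\mathcal C$. Because $\Psi'(u_*)=0$, we have $\partial_\xi\Psi_*=-2(\xi+bu_*)$. The function $\Psi_*$ vanishes at both ends of each chord $\eta=\mathrm{const}$ of $\mathcal C$, so the integral of $\partial_\xi\Psi_*$ over $\mathcal C$ is zero. Hence

$$
\bar\xi=-b\,\bar u. \tag{14}
$$

For $b>0$, Eq. (11) allows us to use $u=u_*$ instead of $\xi$ as an integration variable. Then $d\xi=(G''-2a^2)\,du/(2b)$ and $\xi+bu=(G'-2y^2u)/(2b)$. Integrating over $\eta$ gives

$$
\begin{pmatrix}\mathcal A\\ \bar u\,\mathcal A\end{pmatrix}
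=\frac1{2b^2}\int_k^\infty\begin{pmatrix}1\\u\end{pmatrix}(G''-2a^2)\sqrt{\left[4b^2(G-y^2D)-(G'-2y^2u)^2\right]_+}\;du, \tag{15}
$$

where $[\,\cdot\,]_+$ denotes the positive part. The integrand is an explicit algebraic function of $u$ and $E$, so the numerical inversion of the relation between energy and critical radius used in [7] is not needed. For $b=0$ the disks are concentric, and $\mathcal A=\pi\min_u(G-a^2D)$.

## IV. Accretion rates

### A. General asymptotic distributions

We count fluxes into the black hole as positive, which is opposite to the convention of [7]. The volume form on the mass hyperboloid is $dE\,d\xi\,d\eta/\sqrt R$ (see Sec. III B of [7], where $Q\sin\chi=\xi-bE$ and $Q\cos\chi=\eta$). By Eq. (4), the number of absorbed particles that cross a sphere of radius $r\ge r_+$ per unit time is

$$
\dot{\mathcal N}=-\int_{S^2}\rho^2J^r_{\rm(abs)}\,d\Omega=\int_m^\infty dE\int_{S^2}d\Omega\int_{\mathcal C}f\,d\xi\,d\eta. \tag{16}
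$$

Here $J_{\rm(abs)}$ is the particle current of the absorbed trajectories. It is conserved and stationary, so (16) is independent of $r$ and equals the flux through the horizon.

We may therefore let $r\to\infty$ at fixed $(E,\mathbf n,\xi,\eta)$. By Eq. (6), $f$ tends to $F_\infty(E,\mathbf n)$. Dominated convergence applies, since $|\xi|$ and $|\eta|$ are bounded on $\mathcal C$ by a constant multiple of $ME$. The same argument holds with an additional factor $E$ or $L_z=\xi\sin\vartheta$. Using Eq. (14), we obtain the particle, energy, and angular momentum accretion rates

$$
\begin{pmatrix}\dot{\mathcal N}\\ \dot{\mathcal E}\\ \dot{\mathcal J}\end{pmatrix}
=\int_m^\infty dE\int_{S^2}d\Omega\;F_\infty(E,\mathbf n)\,\mathcal A(a,\vartheta,E)\begin{pmatrix}1\\E\\-a\,\bar u\sin^2\vartheta\end{pmatrix}. \tag{17}
$$

### B. Moving black holes

Suppose that the distant gas has temperature $T$ and moves relative to the black hole with velocity $\mathbf v$, at an angle $\iota$ to the spin axis. A particle arriving from the direction $\mathbf n$ has momentum $-k\mathbf n$. The Maxwell–Jüttner distribution is then $F_\infty=A\exp[-\zeta(E+k\,\mathbf v\cdot\mathbf n)]$, where $A$ is a normalization constant and $\zeta^{-1}=k_{\rm B}T\sqrt{1-v^2}$. The azimuthal integral yields a modified Bessel function:

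$$
\dot{\mathcal N}=2\pi A\int_m^\infty dE\int_0^\pi d\vartheta\,\sin\vartheta\;e^{-\zeta(E+kv\cos\iota\cos\vartheta)}\,I_0(\zeta kv\sin\iota\sin\vartheta)\,\mathcal A(a,\vartheta,E). \tag{18}
$$

The other two rates follow by inserting the factors in Eq. (17). Together with Eq. (15), this gives the exact rates for all $v$, $\iota$, $T$, and $a$.

For a cold, slow wind perpendicular to the spin axis the result takes a closed form. At each boundary point of $\mathcal C$ the gradient of $\Psi_*$ equals that of $\Psi(u)$ at $u=u_*$, so the boundary is tangent to one of the circles in Eq. (12). The support function of $\mathcal C$ in the direction $(\cos\psi,\sin\psi)$ is therefore

$$
h(\psi)=\min_{u>k}\left[\sqrt{G-y^2D}-bu\cos\psi\right]. \tag{19}
$$

For $\vartheta=\pi/2$ and $k\to0$ one has $\sqrt G=M(m+u)^2/u$, and $h=2Mm\,(1+\sqrt{1-\alpha\cos\psi})$. We use $\mathcal A=\frac12\int_0^{2\pi}(h^2-h'^2)\,d\psi$ and $\dot{\mathcal N}\simeq n_\infty\mathcal A/(m^2v)$, where $n_\infty$ is the asymptotic particle density. To leading order in $v$,

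$$
\dot{\mathcal N}=\frac{\pi M^2n_\infty}{v}\left[7+\sqrt{1-\alpha^2}+\frac{16}{\pi}\sqrt{1+\alpha}\;\mathbf E\!\left(\sqrt{\frac{2\alpha}{1+\alpha}}\right)\right], \tag{20}
$$

where $\mathbf E$ is the complete elliptic integral of the second kind, written as a function of the modulus. The bracket equals $16$ at $\alpha=0$ and tends to $7+16\sqrt2/\pi\approx14.2$ as $\alpha\to1$.

## V. Dependence on the black hole spin

Throughout this section $M$ and $F_\infty$ are fixed, and $\dot{\mathcal N}_0$ and $\dot{\mathcal E}_0$ denote the rates for $a=0$. Our main results are the following.

**(I)** The rates $\dot{\mathcal N}$ and $\dot{\mathcal E}$ are strictly decreasing functions of $a\in[0,M)$.

**(II)** For $0<a<M$,

$$
\kappa<\frac{\dot{\mathcal N}}{\dot{\mathcal N}_0}<1,\qquad \kappa<\frac{\dot{\mathcal E}}{\dot{\mathcal E}_0}<1,\qquad \kappa=\frac{12+8\sqrt2}{27}. \tag{21}
$$

Neither bound can be improved uniformly in $a$ and $F_\infty$.

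**(III)** For $0<a<M$,

$$
\dot{\mathcal J}<-a\int_m^\infty dE\int_{S^2}d\Omega\;F_\infty\,\mathcal A\,u_0\sin^2\vartheta<0. \tag{22}
$$

The ratio of the first two expressions tends to one as $a\to0$.

### A. Particle and energy accretion rates

We use Brunn's theorem, a form of the Brunn–Minkowski inequality [15]: for a bounded convex subset of $\mathbb R^3$, the square root of the area of its sections by parallel planes is a concave function of the position of the plane, on the interval where the sections are nonempty.

Fix $E$ and $\vartheta$, and use Eq. (12) to define $\mathcal C$ for all $-M\le a\le M$. For each $u$, the left-hand side of the inequality in (12) is a positive semidefinite quadratic form in the three variables $(a,\xi,\eta)$, while the right-hand side is independent of them. The set

$$
\{(a,\xi,\eta):\ |a|\le M,\ (\xi,\eta)\in\mathcal C\}
$$

is therefore convex. It is bounded, its sections $a=\mathrm{const}$ are nonempty, and it is invariant under $(a,\xi)\mapsto(-a,-\xi)$. It follows that $\sqrt{\mathcal A}$ is an even, concave function of $a$.

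Next, we show that $\mathcal A<\mathcal A_0$ for $a\ne0$. The domain $\mathcal C$ lies in the disk labeled by $u_0$, whose area is $\mathcal A_0-\pi y^2D(u_0)$. This settles the case $y\neq0$. If $y=0$, consider the disk labeled by $u_0+\delta$. Its center is displaced by $|a\delta|$, whereas its radius is larger only by $\mathcal O(\delta^2)$. For small $\delta\neq0$ it misses an open part of the first disk, and again $\mathcal A<\mathcal A_0$.

A concave function with a strict maximum at $a=0$ is strictly decreasing for $a\ge0$. Thus $\mathcal A$ is strictly decreasing on $[0,M]$ for every energy and every direction. Statement (I) now follows from Eq. (17).

In Appendix B we prove that

$$
\mathcal A(M,\vartheta,E)\ge\kappa\,\mathcal A_0(E)\qquad\text{for all }\vartheta\text{ and }E. \tag{23}
$$

With the strict monotonicity, this gives $\kappa\mathcal A_0<\mathcal A<\mathcal A_0$ for $0<a<M$, and hence Eq. (21).

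The upper bound is approached as $a\to0$. For the lower bound, take $\vartheta=0$ and the disk with $u=(1+\sqrt2)E$. As $a\to M$ and $m/E\to0$, its area divided by $\pi M^2E^2$ tends to $12+8\sqrt2$, while $\mathcal A_0/(\pi M^2E^2)\to27$. Distributions concentrated near the axis and at high energies thus bring both ratios in (21) arbitrarily close to $\kappa$. This proves (II).

### B. Angular momentum accretion rate

Let $b>0$. Averaging Eq. (11) over $\mathcal C$ and using Eq. (14), we find that the mean value of $G'(u_*)$ is $2a^2\bar u-2b^2\bar u=2y^2\bar u$. Since $G'$ is strictly concave and $u_*$ is not constant, Jensen's inequality gives

$$
G'(\bar u)>2y^2\bar u\ge0=G'(u_0). \tag{24}
$$

As $G'$ is increasing, $\bar u>u_0$, and Eq. (22) follows from Eq. (17). For $a\to0$, Eq. (11) shows that $u_*\to u_0$ uniformly on $\mathcal C$, which completes the proof of (III). By Eq. (23), the braking torque also exceeds $\kappa$ times its approximation of first order in $a$, for all spins.

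As a check, consider an isotropic gas and small $a$. Equation (17) gives $\dot{\mathcal J}/\dot{\mathcal E}\simeq-2a/3$ at low temperatures, where $u_0\to E$, and $-4a/3$ at high temperatures, where $u_0\to2E$. Both values agree with the expansions in [7].

### C. Quasistationary spin-down

In the quasistationary approximation [8] one sets $dM/dt=\dot{\mathcal E}$ and $d(\alpha M^2)/dt=\dot{\mathcal J}$. Then

$$
-\frac{d\ln\alpha}{d\ln M}=2-\frac{\dot{\mathcal J}}{a\dot{\mathcal E}}, \tag{25}
$$

which exceeds $2$ for every asymptotic distribution.

More can be said if the gas is isotropic. With $\mu=\cos\vartheta$, the positive and negative parts of $\sin^2\vartheta-0.64=0.36-\mu^2$ have the integrals $54/375$ and $44/375$ over $0\le\mu\le1$. Since $\mathcal A$ is even in $\mu$ and lies between $\kappa\mathcal A_0$ and $\mathcal A_0$,

$$
\int_{S^2}(\sin^2\vartheta-0.64)\,\mathcal A\,d\Omega\ge4\pi\mathcal A_0\,\frac{54\kappa-44}{375}>0. \tag{26}
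$$

Together with Eq. (22) and $u_0>E$, this yields $-\dot{\mathcal J}>0.64\,a\,\dot{\mathcal E}$. A black hole with initial parameters $M_{\rm i}$ and $\alpha_{\rm i}>0$ therefore obeys

$$
\alpha<\alpha_{\rm i}\,(M_{\rm i}/M)^{2.64}\qquad\text{for } M>M_{\rm i}, \tag{27}
$$

whatever the energy distribution of the gas. The exponent is within 1% of the best possible one, because (25) tends to $8/3$ for a cold gas and slow rotation.

## VI. Conclusions

We have expressed the capture domain of a Kerr black hole as an intersection of disks and obtained exact accretion rates for a collisionless gas with an arbitrary asymptotic momentum distribution. The decrease of the particle and energy accretion rates with the spin, and the braking of the rotation, were seen in [7,10] for particular models. They hold for all subextremal spins and all such distributions, including a black hole in arbitrary uniform motion. In particular, the rates for a moving Schwarzschild black hole [5] determine the corresponding Kerr rates up to a factor between $\kappa$ and $1$.

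The derivation also applies to $m=0$, with $k=E$. The only additional case is $L=0$, for which $P=E\rho^2$ and Eq. (5) is immediate. Hence the shadow of a subextremal Kerr black hole, seen from infinity at any inclination, is convex, and its area decreases strictly with the spin while staying above $(12+8\sqrt2)\pi M^2$.

We have not computed the drag force or the torque perpendicular to the spin axis, to which scattered particles can also contribute. It also remains open whether the exponent in Eq. (27) can be raised to $8/3$.

## Appendix A: Proof of the capture condition

In this appendix we prove properties (i)–(iii) of Sec. III A. The inequality $G>M^2u^2$ follows from $w>u$ and $D<u^2$. A partial fraction decomposition gives

$$
\frac{G}{M^2}=u^2+4Eu+6E^2+k^2+\frac1{2k}\left[\frac{(E+k)^4}{u-k}-\frac{(E-k)^4}{u+k}\right]. \tag{A1}
$$

Every derivative of the first fraction in the bracket is larger in absolute value than the same derivative of the second. Thus $G''>2M^2$ and $G'''<0$. The equation $G'=0$ reduces to $u^2-Eu-2k^2=0$, whose positive root is (10). This proves (i).

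Next, $\Psi''=G''-2a^2>2(M^2-a^2)>0$, and $\Psi\to+\infty$ at both ends of the interval $(k,\infty)$. So $\Psi$ has a unique, nondegenerate minimum, and $\Psi'=0$ is Eq. (11). This proves (ii).

To prove (iii), we introduce

$$
H(r,u)=2wP-w^2\Delta-L^2-m^2r^2,\qquad\text{so that}\qquad R=(P-w\Delta)^2+\Delta H. \tag{A2}
$$

As a polynomial in $r$,

$$
H=-Dr^2+2Mw^2r-\left[L^2+2w(b\xi-a^2E)+w^2a^2\right].
$$

By Eq. (3) and $a^2=b^2+y^2$, the bracket equals $(\xi+bu)^2+\eta^2+y^2D$. Completing the square, we obtain

$$
H(r,u)=\Psi(u)-D\,(r-r_u)^2,\qquad r_u=\frac{Mw^2}{D}. \tag{A3}
$$

In particular, $\Psi(u)=H(r_u,u)$ and $\partial_rH(r_u,u)=0$, so $\Psi'(u)=2[P(r_u)-w\Delta(r_u)]$. Equation (A2) at $r=r_u$ then becomes

$$
R(r_u)=\tfrac14\Psi'(u)^2+\Delta(r_u)\,\Psi(u). \tag{A4}
$$

The function $M/r_u=1-2E/w+m^2/w^2$ has the positive derivative $2(Ew-m^2)/w^3$. Hence $r_u$ decreases from $\infty$ to $M$ as $u$ runs through $(k,\infty)$.

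If $\Psi>0$ for all $u$, Eq. (A4) gives $R>0$ for all $r>r_+$, and the particle is absorbed. Conversely, suppose that the particle is absorbed, and let $u_+$ be the parameter with $r_{u_+}=r_+$. By Eq. (5), $\Psi'(u_+)=2P(r_+)>0$. Convexity of $\Psi$ implies $u_*<u_+$, and hence $r_{u_*}>r_+$. Equation (A4) now gives $\Psi_*=R(r_{u_*})/\Delta(r_{u_*})>0$. This proves (iii).

## Appendix B: Lower bound for the area of the capture domain

In this appendix we prove Eq. (23) by inscribing an explicit oval in $\mathcal C$. The choice of the oval is suggested by the known fact that the shadow of an extremal black hole is the convex hull of a Cartesian oval [16]. We set $a=M=1$, so that $b=\sin\vartheta$, and write $Y=1-b^2$.

### 1. Choice of parameters

The ratio $\mathcal A/\mathcal A_0$ is invariant under a common rescaling of $E$ and $m$. We may therefore take

$$
E=x^2-x-1,\qquad k^2=1+2x-x^2,\qquad m^2=x^3(x-2),\qquad x=2+s, \tag{B1}
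$$

with $0\le s<s_1=\sqrt2-1$. This covers all ratios $0<k/E\le1$. We define

$$
\lambda=\frac{(x+1)^2(x-1)}9,\qquad e=E-\lambda=\frac{s\,(12+2s-s^2)}9,\qquad \tau=\frac s{s_1},\qquad \nu=0.118\,\tau. \tag{B2}
$$

Expanding in $s$, one finds

$$
\begin{aligned}
9(\lambda-e)&=9+3s+5s^2+2s^3,\\
9(5\lambda-6e)&=45+3s+23s^2+11s^3,\\
81(20e\lambda-9e^2-3m^2)&=s\,(216-252s+210s^2+157s^3-64s^4-29s^5).
\end{aligned}
$$

Moreover, $k\le1$, and $e\le13s/9$ implies $2eE\le3s(1+3s+s^2)\le s(2+s)^3$. Consequently,

$$
0\le e<\lambda,\qquad \tfrac53\lambda-2e>k,\qquad 9e^2+3m^2\le20e\lambda,\qquad 2eE\le m^2. \tag{B3}
$$

The ratio $e/(s\lambda)$ decreases with $s$, because the logarithmic derivative of $12+2s-s^2$ is at most $1/6$, while that of $\lambda$ exceeds $1/2$. At $s=s_1$ one has $e/\lambda=(5-2\sqrt2)/(4+2\sqrt2)>0.318$. Thus $e/\lambda\ge0.318\,\tau$, and

$$
2\lambda\nu\le\tfrac34e. \tag{B4}
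$$

Finally, we put $W=w+e=u+2E-\lambda$ and $W_1=8\lambda/3$. By (B3), the value $W=W_1$ corresponds to an admissible parameter $u=\frac53\lambda-2e>k$.

### 2. Estimates for $G$ and $D$

The function $\sqrt G$ is convex, since

$$
\frac{(\sqrt G)''}{\sqrt G}=2\left(\frac1w-\frac uD\right)^2+\frac{k^2}{D^2}.
$$

At $u=(2x+1)/(x+1)$ one has $w=x^3/(x+1)$ and $D=x^4/(x+1)^2$. At this point $(\sqrt G)'=-1$ and $\sqrt G+u=x^3-x^2+x+1=9\lambda-2E$. A convex function lies above its tangent, so

$$
\sqrt G\ge8\lambda-W\qquad\text{for all }u>k. \tag{B5}
$$

Next, direct expansion gives

$$
\frac{w^4(W-2\lambda)-W^3D}{w^3}=6eE-3e^2-m^2-\frac{e^3+3e(m^2-2eE)}{w}-\frac{e^2(3m^2-2eE)}{w^2}-\frac{e^3m^2}{w^3}.
$$

By (B3), this is a nondecreasing function of $w$. It is nonnegative at $W=W_1$, because of (B5) and the identity $(8\lambda-W_1)^2=W_1^3/(W_1-2\lambda)$. Therefore

$$
G\ge\frac{W^3}{W-2\lambda}\qquad\text{for }W\ge W_1. \tag{B6}
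$$

In terms of $W$ we also have

$$
D=W(W-2\lambda)-4eW+(3e^2+2e\lambda+m^2). \tag{B7}
$$

By (B3), the last bracket is at most $\frac{26}3e\lambda=\frac{13}4eW_1$. With (B4) this yields

$$
D\le W\,[W-2\lambda(1+\nu)]\qquad\text{for }W\ge W_1. \tag{B8}
$$

### 3. An inscribed oval

Let $Y_\nu=(1+\nu)Y$ and $z=1-b\cos\psi$. Consider the closed curve

$$
\xi=b(2E-\lambda)+2\lambda\varrho\cos\psi,\qquad \eta=2\lambda\varrho\sin\psi,\qquad \varrho=z+\sqrt{z^2+Y_\nu}. \tag{B9}
$$

On this curve $\xi+bu=bW+2\lambda\varrho\cos\psi$. The relation $\varrho^2=2z\varrho+Y_\nu$ gives $2b\varrho\cos\psi=2\varrho-\varrho^2+Y_\nu$. Also $\varrho\le4$, since $z\le1+b$ and $Y_\nu\le8(1-b)$. We claim that $\Psi(u)\ge0$ on the curve for every $u>k$.

For $W\ge W_1$, set $V=W/(2\lambda)$. Equations (B6) and (B8) imply

$$
\frac{\Psi}{4\lambda^2}\ge\frac{V^3}{V-1}-YV(V-1-\nu)-b^2V^2-2Vb\varrho\cos\psi-\varrho^2=\frac{[V-(V-1)\varrho]^2}{V-1}\ge0. \tag{B10}
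$$

For $W\le W_1$, Eq. (B5) gives $\Psi\ge\Psi_1$, where

$$
\Psi_1=(8\lambda-W)^2-YD-(\xi+bu)^2-\eta^2.
$$

Since $Y+b^2=1$, the function $\Psi_1$ is affine in $W$. Its slope is

$$
-16\lambda+Y(2\lambda+4e)-4\lambda b\varrho\cos\psi\le-16\lambda(1-b)+6\lambda(1-b^2)\le0.
$$

At $W=W_1$ the lower bounds (B5) and (B6) for $G$ coincide, so the computation (B10) shows that $\Psi_1\ge0$ there. Hence $\Psi_1\ge0$ for all $W\le W_1$, which proves the claim.

The curve thus lies in the closure of every disk in Eq. (12). By convexity, the open region it encloses lies in $\mathcal C$. Denoting the average over $\psi$ by $\langle\cdot\rangle$, we obtain

$$
\mathcal A\ge\pi\lambda^2S,\qquad S=4\langle\varrho^2\rangle. \tag{B11}
$$

### 4. Comparison with the Schwarzschild area

We estimate $S$ in two ways, using $\langle z\rangle=1$ and $\langle z^2\rangle=1+b^2/2$. Let $S_0=12+8\sqrt2$.

First, $\varrho^2=2z^2+Y_\nu+2\sqrt{z^4+Y_\nu z^2}$. The triangle inequality for the vector $(z^2,\sqrt{Y_\nu}\,z)$ gives

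$$
\left\langle\sqrt{z^4+Y_\nu z^2}\right\rangle\ge\sqrt{(1+b^2/2)^2+Y_\nu}\ge\sqrt{2+\nu Y}.
$$

Since $\nu Y\le0.118$, it follows that

$$
S\ge12+4\nu Y+8\sqrt{2+\nu Y}\ge S_0+6.7\,\nu Y. \tag{B12}
$$

Second, for $Y>0$ we write $\varrho^2=4z^2+2Y_\nu-Y_\nu^2/\varrho^2$. The inequality of arithmetic and geometric means, applied to $\varrho^2=z\varrho+z\varrho+Y_\nu$, yields $\varrho^2\ge3\sqrt3\,z\sqrt{Y_\nu}$. Using $\langle1/z\rangle=Y^{-1/2}$ and $(1+\nu)^{3/2}\le1+1.55\,\nu$, we find

$$
S\ge24+8\nu Y-\frac4{3\sqrt3}(1+\nu)^{3/2}Y\ge24-0.77\,Y+6.7\,\nu Y. \tag{B13}
$$

This also holds for $Y=0$, where $S=24$. We add (B12) and (B13) with the weights $1-\tau$ and $\tau$. Because $6.7\,\nu\ge0.77\,\tau$, the result is

$$
S\ge S_0+\tau\,(24-S_0). \tag{B14}
$$

It remains to bound $\mathcal A_0=\pi\min G$ from above. Evaluating $G$ at $u=x$ gives

$$
\frac{\mathcal A_0}\pi\le\frac{(x^2-1)^4}{2x^2-2x-1}=27\lambda^2\left[1+\frac{s^2}{3+6s+2s^2}\right]. \tag{B15}
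$$

The function $s/(3+6s+2s^2)$ increases on $[0,s_1]$, so

$$
\frac{s^2}{3+6s+2s^2}\le\tau\,\frac{s_1^2}{3+6s_1+2s_1^2}=\tau\,\frac{3-2\sqrt2}{3+2\sqrt2}=\tau\,\frac{24-S_0}{S_0}.
$$

Combining this with (B15), (B14), and (B11), we conclude that

$$
\mathcal A_0\le\frac{27}{S_0}\,\pi\lambda^2S\le\frac{27}{S_0}\,\mathcal A,
$$

which is Eq. (23).
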